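\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[From bifurcation to ground states for the H\'enon equation]{The first nonradial branch of the H\'enon equation ends in the ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
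We study the positive solutions of $-\Delta u=|x|^\alpha u^p$ in the unit ball of $\R^N$, $N\ge3$, with Dirichlet boundary conditions. For every $\alpha>0$ we determine where the first unbounded branch of nonradial solutions goes. It lies entirely below the Sobolev exponent $\frac{N+2}{N-2}$, it meets no branch of higher order, and it blows up only at the Sobolev exponent. Near that exponent it is, up to rotations, a single curve, made of the ground states. We also show that the bifurcations of order at most four produce pairwise disjoint unbounded branches in every dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

This paper is concerned with the H\'enon problem \cite{H}
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=|x|^{\alpha}u^p & \text{ in }B,\\
u>0 & \text{ in }B,\\
u=0 & \text{ on }\pa B,
\end{array}\right.
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge 3$, the number $\alpha>0$ is fixed and $p>1$ is a parameter. Two exponents matter:
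\[
p_S=\frac{N+2}{N-2},\qquad p_\alpha=\frac{N+2+2\alpha}{N-2}.
\]
Problem \eqref{P} is solvable exactly when $p<p_\alpha$, and then it has a unique radial solution $u_p$, see \cite{Ni,NN}. For $p<p_S$ it also has \emph{ground states}, that is, solutions which minimize $\int_B|\nabla u|^2\big/\big(\int_B|x|^\alpha|u|^{p+1}\big)^{2/(p+1)}$ in $H^1_0(B)$. For $p$ close to $p_S$ they are nonradial \cite{SSW} and concentrate at a boundary point \cite{CP}. Solutions with peaks near the boundary were constructed in \cite{Pe,PS}.

Amadori and Gladiali obtained nonradial solutions in a different way.

\begin{theorem}[Amadori--Gladiali, \cite{AG}]\label{tAG}
If $0<\alpha\le1$, a continuum of nonradial solutions of \eqref{P}, unbounded in $C^{1,\gamma}_0(\overline B)$, bifurcates from $(\bar p,u_{\bar p})$ for some $\bar p\in(1,p_\alpha)$.
\end{theorem}

They left three points undecided: on which side of $p_S$ the exponent $\bar p$ lies, whether the branch enters the supercritical range, and whether its solutions are ground states. Later Amadori \cite{A} found, for every $\alpha>0$, at least $\lceil\alpha/2\rceil$ bifurcation points, each with an unbounded continuum. Her theorem does not say at which exponents these continua blow up, and for $N\ge3$ it allows them to overlap. Bifurcation with respect to $\alpha$ is studied in \cite{FN,KuW}. Recently Du \cite{Du} proved that $u_p$ has Morse index at least $N+1$ when $p>p_S$; his computation gives $\bar p\le p_S$ in Theorem \ref{tAG}. Gladiali and Grossi \cite{GG} found nonradial solutions for $\alpha>2$ and $p$ near $p_\alpha$ by minimizing in a cone. To our knowledge, the end of a bifurcating branch has not been identified so far. We identify it here for the first branch, for all $\alpha>0$.

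Fix $\gamma\in(0,1)$. Let $\cS\subset(1,p_\alpha)\times C^{1,\gamma}_0(\overline B)$ be the set of pairs $(p,u)$ which solve \eqref{P}, and let $\Sigma$ be the closure in $\cS$ of the pairs with $u$ nonradial. No symmetry is imposed in the definition of $\Sigma$. We write $L_u=-\Delta-p|x|^\alpha u^{p-1}$, and we denote by $\ell_k(p)$ the least Dirichlet eigenvalue of $L_{u_p}$ on functions $\psi(|x|)Y(x/|x|)$, with $Y$ a spherical harmonic of degree $k$. If $\ell_k(p)=0$ we call $(p,u_p)$ a \emph{degeneracy point of order $k$}. A function $u$ is \emph{foliated Schwarz symmetric} with respect to a unit vector $e$ if $u(x)\ge u(y)$ whenever $|x|=|y|$ and $x\cdot e\ge y\cdot e$.

\begin{theorem}\label{main}
Let $N\ge3$ and $\alpha>0$. Among the connected components of $\Sigma$ which contain a degeneracy point of order one, exactly one is unbounded. This component $\cC$ has the following properties.
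\begin{enumerate}[(i)]
\item If $(p,u)\in\cC$, then $p<p_S$ and $u$ is foliated Schwarz symmetric. The radial points of $\cC$ are finitely many, and they are all degeneracy points of order one.
\item The set $\cC\cap\{p\le q\}$ is compact for every $q<p_S$. The projection of $\cC$ on the $p$-axis is an interval $[p_0,p_S)$ with $p_0>1$.
\item There are $p_*<p_S$ and a continuous curve of solutions $p\mapsto\hat u_p$, $p\in[p_*,p_S)$, such that for these $p$ the following properties of a solution $u$ are equivalent:
\begin{enumerate}[(a)]
\item $(p,u)\in\cC$;
\item $u$ is a rotation of $\hat u_p$;
\item $u$ is a ground state;
\item $u$ has Morse index one;
\item $u$ is nonradial and foliated Schwarz symmetric.
\end{enumerate}
\item As $p\to p_S$, the function $\hat u_p$ has a unique maximum point $x_p$, and
\[
\frac{1-|x_p|}{p_S-p}\to\frac{N-2}{2\alpha},\qquad
(p_S-p)^{N-1}\|\hat u_p\|_\infty^2\to\frac{4\,\alpha^{N-2}N^{\frac N2-1}\,\Gamma(N)}{(N-2)^{\frac N2}\,\Gamma(N/2)^2}.
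\]
\end{enumerate}
\end{theorem}

For $\alpha\le1$ all degeneracy points have order one \cite{AG}, and $\cC$ consists of the rotations of the continuum of Theorem \ref{tAG}. So that continuum starts strictly below $p_S$, never reaches $p_S$, and joins the radial solution to the ground states of \cite{SSW,CP}. The proof also shows that \eqref{P} has no solution of Morse index one when $p\ge p_S$. The scales in (iv) are those familiar from \cite{CP,Pe,PS}. The point is that we obtain them for all nonradial foliated Schwarz symmetric solutions, with no bound on the energy or on the Morse index, since no such bound is available beforehand along a continuum.

Our second result concerns the possible overlapping of branches left open in \cite{A}. Let $G_1=O(N-1)$ and $G_2=O(N-1)\times O(1)$. Let $G_3$ and $G_4$ be the symmetry groups of a regular simplex and of a cube centered at the origin.

\begin{theorem}\label{sep}
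Let $N\ge3$ and $\alpha>0$. For each $k=1,\dots,\min\{4,\lceil\alpha/2\rceil\}$ there is a closed connected set $\cC_k\subset\Sigma$ of $G_k$-invariant solutions which is unbounded in $L^\infty(B)$, contains a degeneracy point of order $k$, and has no radial points other than degeneracy points of order $k$. The sets $\cC_k$ are pairwise disjoint, and remain so after arbitrary rotations. In particular, for $0<\alpha\le8$ there are $\lceil\alpha/2\rceil$ pairwise disjoint unbounded branches.
\end{theorem}

Two questions remain open. We do not prove that the nonradial solutions of $\cC$ are ground states also for $p<p_*$, and we do not separate the branches of order $k\ge5$ from each other.

In Section \ref{s2} we show that a monotonicity in an angle persists along the branches. This idea goes back to Dancer \cite{Da} and Healey--Kielh\"ofer \cite{HK}, and it is used in \cite{A}. An identity of Kazdan--Warner type \cite{KW} then confines the first branch to $p<p_S$. Section \ref{s3} is the core of the paper. We prove there that monotone solutions blow up with exactly one bubble as $p\to p_S$, and that they are nondegenerate among axially symmetric functions. The local analysis follows the method of Schoen, as developed by Li \cite{Li} and Druet \cite{Dr}. Further bubbles are excluded by comparing the position of the outermost one with the Kazdan--Warner identity. In Section \ref{s4} a degree count gives both theorems. The Appendix contains the proofs of two lemmas of a more standard kind.

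\section{Preliminaries on radial and monotone solutions}\label{s2}

Testing \eqref{P} with $u$ gives $\|u\|_\infty^{p-1}\ge\lambda_1(B)>1$, where $\lambda_1(B)$ is the first Dirichlet eigenvalue of $-\Delta$. Hence $\cS$ is closed in $(1,p_\alpha)\times C_0^{1,\gamma}(\overline B)$. By elliptic regularity it is locally compact, and on $\cS$ uniform convergence is equivalent to convergence in $C^{1,\gamma}$. We shall use the following known facts.

\begin{proposition}\label{known}
Let $\alpha>0$.
\begin{enumerate}[(a)]
\item Among radial functions, $u_p$ is nondegenerate and has Morse index one. The curve $p\mapsto u_p$ is continuous and each $\ell_k$ is real analytic.
\item For $p$ close to $1$, $u_p$ is the only solution of \eqref{P}, and $\ell_1(p)>0$.
\item If $1\le k\le\lceil\alpha/2\rceil$, then $\ell_k(p)<0$ for $p$ close to $p_\alpha$.
\item If $(p_n,u_n)\in\cS$ and $p_n\to p_\alpha$, then $\|u_n\|_\infty\to\infty$.
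\end{enumerate}
\end{proposition}

The first sentence of (a) is in \cite{AG,AG3}. The second is shown in the proof of \cite[Proposition 4.1]{AG}, by the analytic implicit function theorem and the perturbation theory of simple eigenvalues. That argument needs only radial nondegeneracy, so it applies to all $\alpha$ and $k$. Items (b) and (d) are \cite[Theorem 3.1 and Lemma 3.5]{AG}, and (c) is contained in the Morse index computation of \cite{AG2}.

Note that $\ell_1<\ell_2<\cdots$, and that by (a) the second eigenvalue of each angular mode is positive. By (a)--(c), for $k\le\lceil\alpha/2\rceil$ the degeneracy points of order $k$ form a finite nonempty set.

\subsection{Monotonicity along the branches.}
Let $k\in\{1,2,3,4\}$. There is a plane $\Pi$, with polar coordinates $(\varrho,\theta)$, such that $G_k$ contains the reflections in the hyperplanes spanned by $\Pi^\perp$ and the lines $\theta\in\frac\pi k\mathbb Z$. For $k=1,2,4$ we take $x_N=\varrho\cos\theta$ and $x_1=\varrho\sin\theta$; here $O(N-1)$ acts on $(x_1,\dots,x_{N-1})$ and the cube is $[-1,1]^N$. For $k=3$ we identify $\R^N$ with $\{\xi\in\R^{N+1}:\sum\xi_i=0\}$, where $G_3$ permutes the coordinates, and we take $\Pi=\{\xi_4=\dots=\xi_{N+1}=0\}$. These groups have two properties.

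\begin{enumerate}
\item[(G1)] \emph{The $G_k$-invariant spherical harmonics of degree $j$ form a space of dimension $0$ if $0<j<k$, and of dimension $1$ if $j=k$.}
\item[(G2)] \emph{A $G_k$-invariant $C^1$ function $u$ with $\pa_\theta u\equiv0$ is radial.}
\end{enumerate}
Indeed, the invariant polynomials of degree at most $k$ are generated by $|x|^2$ together with $x_N$, $x_N^2$, $\sum\xi_i^3$, $\sum x_i^4$ respectively. This gives (G1). For (G2), the infinitesimal rotations which annihilate $u$ form a linear space, invariant under conjugation by $G_k$. For $k=3,4$ the conjugates of $\pa_\theta$ span all infinitesimal rotations. For $k=1,2$ they do so together with those of $O(N-1)$.

Let $\Omega_k=\{x\in B:\varrho>0,\ 0<\theta<\pi/k\}$, and define the closed set
\[
\cM_k=\{(p,u)\in\cS:\ u\text{ is $G_k$-invariant and the first Dirichlet eigenvalue of $L_u$ in $\Omega_k$ is }0\}.
\]
Since $\varrho^k\sin k\theta$ is a harmonic polynomial which is positive in $\Omega_k$ and vanishes on its flat sides, the first eigenvalue of $L_{u_p}$ in $\Omega_k$ is $\ell_k(p)$. So the radial points of $\cM_k$ are the degeneracy points of order $k$. If $u$ is a nonradial $G_k$-invariant solution, then $\pa_\theta u\in H^1_0(\Omega_k)$ solves $L_u\pa_\theta u=0$, and it is nontrivial by (G2). Thus $0$ is an eigenvalue in $\Omega_k$. It is the first one if and only if $\pa_\theta u$ does not change sign in $\Omega_k$, and then the sign is strict.

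In particular $\cM_1$ consists of the degeneracy points of order one and of the two sets $\cM^\pm$ of nonradial solutions which are foliated Schwarz symmetric with respect to $\pm e_N$. All interior critical points of such a nonradial solution lie on the $x_N$-axis. We write $O(N)\cM_1$ for the closed set of pairs $(p,u\circ R)$ with $(p,u)\in\cM_1$ and $R\in O(N)$.

\begin{lemma}\label{open}
\begin{enumerate}[(i)]
\item Each point of $\cM_k$ has a neighborhood in which all nonradial $G_k$-invariant solutions belong to $\cM_k$.
\item Each point of $O(N)\cM_1$ has a neighborhood in which all nonradial solutions belong to $O(N)\cM_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a point of $\cM_k$ the second eigenvalue in $\Omega_k$ is positive. It stays positive under small uniform changes of the potential. So for nearby nonradial invariant solutions the eigenvalue $0$ is the first one.

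(ii) Let $(p_n,u_n)\to(p,u)\in\cM_1$ in $\cS$, and put $b(w)=\int_B xw\,dx$. If $u$ is nonradial, $b(u)$ is a nonzero multiple of $e_N$. Whether $u$ is radial or not, we can therefore rotate $u_n$ so that $b(u_n)\in\R e_N$ and still $u_n\to u$ uniformly.

Let $e\perp e_N$ be a unit vector and let $R_e$ be the reflection in $e^\perp$. The function $z=u_n-u_n\circ R_e$ solves a Dirichlet problem $-\Delta z=c_{n,e}z$ in the half ball $\{x\cdot e>0\}$, where $c_{n,e}\to p|x|^\alpha u^{p-1}$ uniformly in $x$ and $e$. For large $n$, independently of $e$, the second eigenvalue of $-\Delta-c_{n,e}$ in this half ball is positive. Hence $z$ does not change sign there. Since $\int_{\{x\cdot e>0\}}(x\cdot e)z=b(u_n)\cdot e=0$, we get $z=0$. So $u_n$ is $G_1$-invariant, and (i) applies.
\end{proof}

The next result is due to Pacella \cite{Pa}. A short proof is recalled in the Appendix.

\begin{lemma}\label{pacella}
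Every solution of \eqref{P} with Morse index one is foliated Schwarz symmetric.
\end{lemma}

\subsection{The obstruction at the Sobolev exponent.}
Set
\[
\sigma=\frac{N-2}{2}(p_S-p)=N-\frac{N-2}2(p+1).
\]
Let $V$ be either $x-x_0$, with $x_0\in\R^N$, or the field
\[
V_0=\frac{1+|x|^2}{2}\,e_N-x_Nx ,
\]
which is tangent to $\pa B$. Put $\omega=\frac1N\dv V$, so that $\omega=1$ or $\omega=-x_N$. For a solution $u$ let $Z=V\cdot\nabla u+\frac{N-2}{2}\omega u$. Since $|x|^\alpha u^p\in W^{1,s}(B)$ for some $s>N$, we have $Z\in W^{2,s}(B)$. A direct computation gives $\Delta Z=V\cdot\nabla\Delta u+\frac{N+2}2\omega\Delta u$, and therefore
\begin{equation}\label{LZ}
L_uZ=g\,|x|^\alpha u^p,\qquad g=\alpha\frac{V\cdot x}{|x|^2}+\sigma\omega .
\end{equation}
For $V=V_0$ we have $Z=0$ on $\pa B$ and
\begin{equation}\label{chi}
g=x_N\,\chi(|x|),\qquad \chi(r)=\alpha\frac{1-r^2}{2r^2}-\sigma\ \ge\ \alpha(1-r)-\sigma .
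\end{equation}
In this case $L_uu=-(p-1)|x|^\alpha u^p$ and an integration by parts yield
\[
\int_Bg|x|^\alpha u^{p+1}=\int_BZ\,L_uu=\frac{p-1}{p+1}\int_Bg|x|^\alpha u^{p+1}.
\]
So the integral vanishes. With $x^*=(x_1,\dots,x_{N-1},-x_N)$, this is the Kazdan--Warner type identity
\begin{equation}\label{KW}
\int_{B\cap\{x_N>0\}}\chi(|x|)\,x_N|x|^\alpha\big(u(x)^{p+1}-u(x^*)^{p+1}\big)\,dx=0 .
\end{equation}

\begin{proposition}\label{subcritical}
If $p_S\le p<p_\alpha$, then $\ell_1(p)<0$ and \eqref{P} has no nonradial foliated Schwarz symmetric solution. In particular $\cM_1\subset\{p<p_S\}$.
\end{proposition}

\begin{proof}
Here $\sigma\le0$, so $\chi>0$ in $(0,1)$. For $(p,u)\in\cM^+$ the integrand in \eqref{KW} would be positive, which is impossible. For the radial solution we use the same test function as \cite{Du}. With $r=|x|$,
\[
Z=\frac{x_N}{2r}\big((1-r^2)u_p'-(N-2)ru_p\big)
\]
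is negative in $B\cap\{x_N>0\}$ and vanishes on the boundary of this half ball. By \eqref{LZ}, the integral of $Z\,L_{u_p}Z$ over the half ball is negative. Hence $\ell_1(p)<0$.
\end{proof}

Together with Lemma \ref{pacella}, this shows that no solution has Morse index one when $p\ge p_S$.

\section{Asymptotic behavior}\label{s3}

In this section $(p_n,u_n)\in\cS$, with $p_n\le p_S$ and $p_n\to p_\infty>1$. We pass to subsequences without mention, and $c,C$ denote positive constants independent of $n$. Convergence up to the boundary on rescaled domains is understood after flattening the boundary. We put
\[
m_n(x)=\big(|x|^\alpha u_n(x)^{p_n-1}\big)^{1/2},\qquad D(x)=\min\{|x|,1-|x|\}.
\]
Since $-\Delta u_n=m_n^2u_n$, Harnack's inequality shows that local bounds for $m_n$ give local bounds for $u_n$, also near the origin. Let
\[
U(y)=\Big(1+\frac{|y|^2}{N(N-2)}\Big)^{-\frac{N-2}2}.
\]
We need three Liouville theorems, valid for $1<p\le p_S$.
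\begin{enumerate}
\item[(L1)] If $-\Delta v=v^p$ has a positive solution in $\R^N$, then $p=p_S$ and $v=\lambda^{\frac{N-2}2}U(\lambda(\cdot-y_0))$ for some $\lambda>0$ and $y_0\in\R^N$ \cite{GS1,CGS}.
\item[(L2)] The same equation has no positive solution in a half space which vanishes continuously on the boundary \cite{GS2}.
\item[(L3)] The equation $-\Delta v=|x|^\alpha v^p$, with $\alpha>0$, has no positive solution in $\R^N$. This holds for all $1<p<p_\alpha$ \cite{GW,DQ}.
\end{enumerate}

\subsection{A priori bounds and isolated peaks.}

\begin{lemma}\label{blow}
Let $y_n\in B$ and $0<r_n\le2$. Assume that $r_nm_n(y_n)\to\infty$ and that $m_n\le2m_n(y_n)$ in $B\cap B_{r_n}(y_n)$. Then $p_\infty=p_S$, and $u_n$ has critical points $z_n$ with
\[
m_n(y_n)|z_n-y_n|\le C,\qquad m_n(z_n)\ge\tfrac12m_n(y_n),\qquad m_n(z_n)D(z_n)\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\delta_n=1/m_n(y_n)\to0$. Suppose first that $y_n/\delta_n$ is bounded. The functions $v_n(y)=\delta_n^{(2+\alpha)/(p_n-1)}u_n(\delta_ny)$ solve $-\Delta v_n=|y|^\alpha v_n^{p_n}$. The potential $|y|^\alpha v_n^{p_n-1}$ equals $1$ at $y_n/\delta_n$, and is at most $4$ on balls which exhaust $\R^N$. By Harnack's inequality $v_n$ converges to a positive entire solution, against (L3).

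So $|y_n|/\delta_n\to\infty$. Then $u_n(y_n+\delta_ny)/u_n(y_n)$ converges to a positive solution of $-\Delta v=v^{p_\infty}$ with $v(0)=1$, either in $\R^N$ or in a half space with zero boundary values. By (L2) and (L1), the domain is $\R^N$, $p_\infty=p_S$, and $v$ has a nondegenerate maximum point. The convergence is in $C^2_{\rm loc}$, so this point yields $z_n$.
\end{proof}

Taking for $y_n$ a maximum point of $m_n$, and recalling Proposition \ref{known}(b), we recover the usual subcritical bound.

\begin{corollary}\label{bound}
The set $\cM_1\cap\{p\le q\}$ is compact for every $q<p_S$.
\end{corollary}

From now on $p_\infty=p_S$. We write $\sigma_n\ge0$ for the value of $\sigma$ at $p_n$, and
\[
A=(N(N-2))^{\frac{N-2}2},\qquad E=\frac1{p_S+1}\int_{\R^N}U^{p_S+1},\qquad \kappa=\frac{(N-2)|\mathbb S^{N-1}|A}{E}.
\]
Given points $x_n\in B\setminus\{0\}$ and lengths $\rho_n>0$, we use the rescalings
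\begin{equation}\label{resc}
\delta_n=\frac1{m_n(x_n)},\quad v_n(y)=\frac{u_n(x_n+\delta_ny)}{u_n(x_n)},\quad T_n=\frac{\rho_n}{\delta_n},\quad w_n(z)=T_n^{N-2}v_n(T_nz).
\end{equation}
The next lemma is a version of the estimates for isolated blow-up points of \cite{Li,Dr}. It is proved in the Appendix.

\begin{lemma}\label{peak}
Let $x_n$ be critical points of $u_n$, with $x_n/|x_n|\to e$. Assume that for some $\tau>0$ we have $8\tau\rho_n\le D(x_n)$ and $|x-x_n|m_n(x)\le C$ in $B_{4\tau\rho_n}(x_n)$. Then $u_n\le Cu_n(x_n)$ in $B_{3\tau\rho_n}(x_n)$.

If moreover $T_n\to\infty$, then $v_n\to U$ in $C^2_{\rm loc}(\R^N)$, $v_n\le CU$ for $|y|\le3\tau T_n$, and $w_n\to A|z|^{2-N}+h$ in $C^1_{\rm loc}(B_{3\tau}(0)\setminus\{0\})$, with $h$ harmonic in $B_{3\tau}(0)$. Furthermore
\begin{equation}\label{balance}
T_n^{N-2}\,\frac{\alpha\rho_n}{|x_n|}\to-\kappa\,\pa_eh(0),\qquad T_n^{N-2}\sigma_n\to-\kappa\,\frac{N-2}2\,h(0).
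\end{equation}
In particular $h(0)\le0$.
\end{lemma}

\subsection{Asymptotic behavior as $p$ goes to $p_S$.}
Let
\[
H=\{z\in\R^N:z_N<1\},\qquad \Phi(z)=|z|^{2-N}-|z-2e_N|^{2-N},
\]
\begin{equation}\label{beta}
\beta=2^{1-N}(N-2)\kappa A=2^{3-N}(N(N-2))^{\frac N2-1}\frac{\Gamma(N)}{\Gamma(N/2)^2}.
\end{equation}

\begin{proposition}\label{one}
Let $(p_n,u_n)\in\cM^+$ and $p_n\to p_S$. Then $u_n\to0$ locally uniformly in $\overline B\setminus\{e_N\}$. For large $n$, $u_n$ has a unique maximum point $x_n=(1-d_n)e_N$, and $d_n\to0$. In the notation \eqref{resc} with $\rho_n=d_n$, we have $v_n\to U$ in $C^2_{\rm loc}(\R^N)$ and
\begin{equation}\label{rates}
T_n^{N-2}\alpha d_n\to\beta,\qquad T_n^{N-2}\sigma_n\to\beta,\qquad u_n(x_n)^2\delta_n^{N-2}\to1 .
\end{equation}
Moreover, for every $\eps>0$ there is $R>0$ such that, for large $n$,
\begin{equation}\label{small}
|x-x_n|\,m_n(x)\le\eps\qquad\text{if }x\in B,\ |x-x_n|\ge R\delta_n .
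\end{equation}
\end{proposition}

\begin{proof}
We have $\max m_n\to\infty$. Otherwise $(p_n,u_n)$ would converge to a point of $\cM_1$ with $p=p_S$, against Proposition \ref{subcritical}. Put
\[
a_n=\frac2{p_n-1}=\frac{N-2}2+\frac{\sigma_n}{p_n-1}.
\]

\medskip\noindent\emph{Step 1 - Selection of the concentration points.}
Let $F_0$ be the compact set of critical points of $u_n$ at which $m_nD\ge1$. It is nonempty by Lemma \ref{blow}. As long as $F_{j-1}\neq\emptyset$, choose a maximum point $x^j$ of $m_n$ on $F_{j-1}$ and set $F_j=\{x\in F_{j-1}:m_n(x)|x-x^j|\ge1\}$. The process stops, and the chosen points form a finite subset $P_n$ of the $x_N$-axis. By construction
\begin{equation}\label{sel1}
m_n(x)D(x)\ge1,\qquad m_n(x)|x-x'|\ge1\qquad\text{for }x\in P_n,\ x'\in P_n\setminus\{x\},
\end{equation}
\begin{equation}\label{sel2}
\text{for each $z\in F_0$ there is $x\in P_n$ with $m_n(x)\ge m_n(z)$ and $m_n(z)|z-x|<1$.}
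\end{equation}
We also have
\begin{equation}\label{sel3}
m_n(x)\dist(x,P_n)\le C\qquad\text{in }B.
\end{equation}
If not, apply Lemma \ref{blow} at a maximum point $y_n$ of the left-hand side, with $r_n=\frac12\dist(y_n,P_n)$. It gives $z_n\in F_0$ with $m_n(z_n)\dist(z_n,P_n)\to\infty$, against \eqref{sel2}.

\medskip\noindent\emph{Step 2 - An alternative.}
Let $x_n\in P_n$ and $1/m_n(x_n)\le\rho_n=o(|x_n|)$. Suppose that $(B-x_n)/\rho_n$ tends to a domain $\Omega$, which is $\R^N$ or a half space. Suppose also that, in each bounded set, the points of $(P_n-x_n)/\rho_n$ stay at distance bounded below from each other and from the boundary. They then converge to a locally finite set $P\subset\Omega$ which contains $0$. The functions
\[
\tilde u_n(z)=(\rho_n^2|x_n|^\alpha)^{\frac1{p_n-1}}\,u_n(x_n+\rho_nz)
\]
solve $-\Delta\tilde u_n=(1+o(1))\tilde u_n^{p_n}$ on bounded sets. By \eqref{sel3} they are locally bounded in $\overline\Omega\setminus P$. We claim that one of the following holds.
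\begin{enumerate}
\item[(A)] $\tilde u_n$ converges to a positive solution of $-\Delta v=v^{p_S}$ in $\Omega$, $v=0$ on $\pa\Omega$, and every point of $P$ is critical for $v$.
\item[(B)] $T_n\to\infty$, and locally uniformly in $\overline\Omega\setminus P$ we have $\tilde u_n\to0$ and $w_n\to w$. Here $w>0$ in $\Omega$, $w=0$ on $\pa\Omega$, and $-\Delta w$ is a sum of positive Dirac masses, one at each point of $P$.
\end{enumerate}
To see this, let $x_n'\in P_n$ correspond to $\xi\in P$, and let $T_n'=\rho_nm_n(x_n')$. By \eqref{sel1} and the choice of $\rho_n$, we have $T_n'\ge c$. Lemma \ref{peak} applies at $x_n'$ with a small $\tau$. If $T_n'$ is bounded, then $\tilde u_n$ is bounded near $\xi$, and by Harnack's inequality it is bounded away from zero there. If $T_n'\to\infty$, then $\tilde u_n\le C(T_n')^{a_n+2-N}\to0$ on small spheres around $\xi$. By Harnack's inequality in the connected set $\Omega\setminus P$, the same case occurs at all points of $P$.

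The first case gives (A). In the second case, $w_n$ is a multiple of $\tilde u_n$ which has a nonzero limit in a punctured neighborhood of $0$. By the interior and boundary Harnack inequalities, it converges in $\overline\Omega\setminus P$ to a positive harmonic function vanishing on $\pa\Omega$. Near $\xi$ this function is a positive multiple of the limit given by Lemma \ref{peak} at $x_n'$. This is (B).

\medskip\noindent\emph{Step 3 - The points are separated, and blow-up occurs only at $e_N$.}
We claim that
\begin{equation}\label{separ}
|x-x'|\ge cD(x)\qquad\text{for distinct }x,x'\in P_n .
\end{equation}
Otherwise choose a pair $(x_n,x_n')$ which minimizes $|x-x'|/D(x)$, so that $\rho_n=|x_n-x_n'|=o(D(x_n))$. By minimality Step 2 applies, with $\Omega=\R^N$ and at least two points in $P$. Case (A) contradicts (L1), because $U$ has only one critical point. In case (B), the function $h=w-A|z|^{2-N}$ is superharmonic in $\R^N$, has a pole, and has nonnegative lower limit at infinity. So $h(0)>0$, against Lemma \ref{peak}. This proves \eqref{separ}.

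Thus Lemma \ref{peak} applies at any $x_n\in P_n$ with $\rho_n=D(x_n)$. Suppose that $m_n(x_n)D(x_n)\to\infty$. The first limit in \eqref{balance} gives $D(x_n)/|x_n|\to0$, so $|x_n|\to1$. The point $x_n$ is not on the negative half axis, since then $u_n\ge u_n(x_n)$ on the sphere $\{|x|=|x_n|\}$, which is incompatible with $v_n\to U$. Hence $x_n\to e_N$.

Now suppose that $m_n(y_n)\to\infty$ for some $y_n\to y\in\overline B$. For any small $r>0$, apply Lemma \ref{blow} at a maximum point of $m_n(x)(r-|x-y|)$, and then use \eqref{sel2}. We find points $x_n\in P_n\cap B_{2r}(y)$ with $m_n(x_n)D(x_n)\to\infty$. Therefore $y=e_N$, and $\dist(e_N,P_n)\to0$. It follows that $u_n$ converges in $C^1_{\rm loc}(\overline B\setminus\{e_N\})$ to a function $u_0\ge0$.

\medskip\noindent\emph{Step 4 - The outermost point.}
From now on $x_n=(1-d_n)e_N$ is the point of $P_n$ nearest to $e_N$, and $\rho_n=d_n\to0$. By \eqref{separ}, Step 2 applies with $\Omega=H$. Case (A) contradicts (L2), so (B) holds. The points of $P\setminus\{0\}$ have the form $(1-t_j)e_N$ with $t_j>1$. A nonnegative harmonic function in $H$ which vanishes on $\pa H$ is a multiple of $1-z_N$. So the Riesz decomposition gives
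\[
w=A\Phi+h_1,\qquad h_1=c_0(1-z_N)+\sum_{j\ge1}c_j\big(|z-(1-t_j)e_N|^{2-N}-|z-(1+t_j)e_N|^{2-N}\big),
\]
with all $c_j\ge0$. Each term of $h_1$ is nonnegative, and is nonincreasing in $z_N$ along the axis near $0$. Hence $h_1(0)\ge0\ge\pa_Nh_1(0)$. Since $h=h_1-A|z-2e_N|^{2-N}$, formula \eqref{balance} becomes
\begin{equation}\label{ineq}
\begin{aligned}
\lim T_n^{N-2}\alpha d_n&=\beta-\kappa\,\pa_Nh_1(0)\ \ge\ \beta,\\
\lim T_n^{N-2}\sigma_n&=\beta-\kappa\,\tfrac{N-2}2\,h_1(0)\ \le\ \beta .
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{lower}
\sigma_n\le(\alpha+o(1))\,d_n ,
\end{equation}
and $\delta_n=d_n/T_n$ is comparable to $d_n^{(N-1)/(N-2)}$. So $d_n^{\sigma_n}\to1$ and $\delta_n^{\sigma_n}\to1$. As $u_n(x_n)=(1+o(1))\delta_n^{-a_n}$, the last limit in \eqref{rates} follows.

\medskip\noindent\emph{Step 5 - There is nothing else.}
Let $f_n=|x|^\alpha u_n^{p_n+1}$, and consider on $B^+=B\cap\{x_N>0\}$ the measure
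\[
d\mu_n=x_N\big(f_n(x)-f_n(x^*)\big)\,dx .
\]
It is nonnegative because $(p_n,u_n)\in\cM^+$. Identity \eqref{KW} says that $\int\chi_n\,d\mu_n=0$, where $\chi_n=\chi(|x|)$ with $\sigma=\sigma_n$. By Step 3, $f_n(x^*)$ is uniformly bounded on $B^+$.

By \eqref{sel1} and Step 3, the set $P_n$ stays away from $-e_N$. So by \eqref{separ} there is $\eta>0$ such that $1-|x|\ge(1+2\eta)d_n$ for all $x\in P_n\setminus\{x_n\}$. With $\tau$ as in Lemma \ref{peak}, we split $B^+$ into
\[
W_n=B_{\tau d_n}(x_n),\qquad W_n'=\{x\in B^+\setminus W_n:\ 1-|x|<(1+\eta)d_n\},
\]
and the remaining part $W_n''$.

On $W_n$ we use $v_n\le CU$ and the last limit in \eqref{rates}. They give $\mu_n(W_n)\to I:=\int_{\R^N} U^{p_S+1}$ and $\int_{W_n}|x-x_n|\,d\mu_n=O(\delta_n)=o(d_n)$. Hence
\[
\int_{W_n}\chi_n\,d\mu_n=(\alpha d_n-\sigma_n)I+o(d_n).
\]

On $W_n'$ we have $\dist(x,P_n)\ge c|x-x_n|$, by the choice of $\eta$ and because $P_n$ lies on the axis. In the variable $z=(x-x_n)/d_n$, estimate \eqref{sel3} gives $\tilde u_n^{p_n+1}\le C|z|^{-2-2a_n}\le C|z|^{-N}$ there. The part of the rescaled set $W_n'$ inside $B_r(0)$ has measure at most $Cr^{N-1}$, so the integral of $\tilde u_n^{p_n+1}$ over the part outside $B_r(0)$ is at most $C/r$. On bounded parts $\tilde u_n\to0$, by (B). Since $d_n^{N-2-2a_n}\to1$, we obtain $\mu_n(W_n')\le\int_{W_n'}f_n\to0$. As $|\chi_n|\le Cd_n$ on $W_n'$, this set contributes $o(d_n)$.

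On $W_n''$, \eqref{chi} and \eqref{lower} give $\chi_n\ge\frac12\alpha\eta d_n$. Altogether
\[
(\alpha d_n-\sigma_n)I+\tfrac12\alpha\eta\, d_n\,\mu_n(W_n'')\le o(d_n).
\]
In view of \eqref{lower}, this forces $\sigma_n/(\alpha d_n)\to1$ and $\mu_n(W_n'')\to0$. So the two limits in \eqref{ineq} coincide, and \eqref{rates} is proved.

Moreover $\mu_n(B^+\setminus W_n)\to0$, so $u_0$ is even in $x_N$. Being foliated Schwarz symmetric with respect to $e_N$, it is radial. It is therefore either $0$ or $u_{p_S}$. The quadratic form of $L_{u_n}$ is nonnegative on $C_c^\infty(\Omega_1)$, and this passes to the limit. Since $\ell_1(p_S)<0$, we conclude that $u_0=0$. Together with $\mu_n(B^+\setminus W_n)\to0$, this gives $\int_{B\setminus W_n}f_n\to0$. Using again $v_n\le CU$ on $W_n$, we get
\begin{equation}\label{nomass}
\int_{B\setminus B_{r_n}(x_n)}f_n\to0\qquad\text{whenever } r_n/\delta_n\to\infty .
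\end{equation}

\medskip\noindent\emph{Step 6 - Proof of \eqref{small}.}
If \eqref{small} fails, there are $y_n\in B$ such that $r_n=\frac12|y_n-x_n|$ satisfies $r_n/\delta_n\to\infty$ and $r_nm_n(y_n)\ge\eps/2$. Since $u_0=0$, we have $y_n\to e_N$, and so $m_n(y_n)\to\infty$. Let $z_n$ maximize $m_n(x)(r_n-|x-y_n|)$, and let $s_n=\eps/(4m_n(z_n))$. Then $m_n(z_n)\ge m_n(y_n)$, $B_{s_n}(z_n)\subset B_{r_n}(y_n)$, and $m_n\le2m_n(z_n)$ in $B\cap B_{s_n}(z_n)$. We apply the local maximum principle to $u_n$, extended by zero outside $B$, and find
\[
\int_{B\cap B_{s_n}(z_n)}f_n\ge c\,s_n^N\,u_n(z_n)^{p_n+1}\ge c\,m_n(z_n)^{2+2a_n-N}\ge c .
\]
This contradicts \eqref{nomass}. Finally, \eqref{small}, $u_0=0$ and the $C^2_{\rm loc}$ convergence $v_n\to U$ show that the critical point $x_n$ is the only maximum point of $u_n$.
\end{proof}

We keep the notation of Proposition \ref{one} for the rest of the section.

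\begin{lemma}\label{decay}
Let $\varphi_n\in H^1_0(B)$ solve $-\Delta\varphi_n=c_nm_n^2\varphi_n$, with constants $0\le c_n\le p_n$, and let $\|\varphi_n\|_\infty=u_n(x_n)$. Then $\psi_n(y)=\varphi_n(x_n+\delta_ny)/u_n(x_n)$ satisfies
\begin{equation}\label{dec}
|\psi_n(y)|+(1+|y|)|\nabla\psi_n(y)|\le C(1+|y|)^{2-N}.
\end{equation}
It converges in $C^1_{\rm loc}(\R^N)$ to some $\psi\ne0$, and
\begin{equation}\label{far}
T_n^{N-2}\psi_n(T_nz)\to A_\psi\Phi(z)\ \text{ in }C^1_{\rm loc}(\overline H\setminus\{0\}),\qquad A_\psi=\frac{\int_{\R^N}(-\Delta\psi)}{(N-2)|\mathbb S^{N-1}|}.
\end{equation}
This applies in particular to $\varphi_n=u_n$, with $\psi=U$ and $A_U=A$.
\end{lemma}

\begin{proof}
Fix $t$ with $N/p_S<t<N-2$, and use \eqref{small} with $p_S\eps^2<t(N-2-t)$. For $|y|\ge R$, the function $|y|^{-t}$ is a positive supersolution of the linear equations satisfied by $v_n$ and $\psi_n$. By comparison, $v_n+|\psi_n|\le C(1+|y|)^{-t}$. So $|\Delta\psi_n|\le C(1+|y|)^{-s}$ for some $s>N$. We bound the Green function by the Newtonian kernel and then use rescaled gradient estimates. This gives \eqref{dec}. Since $\max|\psi_n|=1$, the limit $\psi$ is nonzero.

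Any limit of the functions in \eqref{far} is bounded by $C|z|^{2-N}$ and vanishes on $\pa H$. By dominated convergence, its negative Laplacian is a Dirac mass at $0$ of weight $\int(-\Delta\psi)$. So it equals $A_\psi\Phi$.
\end{proof}

\subsection{Nondegeneracy as $p$ goes to $p_S$.}
For a solution $u$ consider the eigenvalue problem
\begin{equation}\label{eig}
-\Delta\varphi=\Lambda\,p|x|^\alpha u^{p-1}\varphi\ \text{ in }B,\qquad\varphi=0\ \text{ on }\pa B .
\end{equation}
Its first eigenvalue is $1/p$. It is simple, with eigenfunction $u$. We estimate the next eigenvalues by testing with the functions $Z$ of \eqref{LZ}, in the spirit of \cite{GP}.

\begin{proposition}\label{nondeg}
If $(p,u)\in\cM^+$ and $p$ is close enough to $p_S$, then \eqref{eig} has no $G_1$-invariant eigenfunction with $1/p<\Lambda\le1$.
\end{proposition}

\begin{proof}
Suppose that $\varphi_n$ and $\Lambda_n$ are such eigenfunctions and eigenvalues, with $p_n\to p_S$. Then
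\begin{equation}\label{orth}
\int_B|x|^\alpha u_n^{p_n}\varphi_n=0 .
\end{equation}
Normalize $\varphi_n$ as in Lemma \ref{decay}. The limit $\psi\in D^{1,2}(\R^N)$ is nonzero and $G_1$-invariant. It solves $-\Delta\psi=\Lambda p_SU^{p_S-1}\psi$ with $\Lambda\le1$, and $\int U^{p_S}\psi=0$. The first two eigenvalues of this problem are $1/p_S$ and $1$. The first eigenspace is spanned by $U$, and the second by $\pa_1U,\dots,\pa_NU$ and $\Psi=y\cdot\nabla U+\frac{N-2}2U$, see \cite{BE}. Hence
\[
\psi=a\Psi+b\,\pa_NU,\qquad(a,b)\neq(0,0).
\]

Let $Z_n$ and $g_n$ be as in \eqref{LZ}, with $V=V_0$ or $V=x-x_n$. Green's formula and \eqref{orth} give
\begin{equation}\label{green}
(\Lambda_n-1)p_n\int_Bm_n^2\varphi_nZ_n=\int_B\big(g_n-g_n(x_n)\big)|x|^\alpha u_n^{p_n}\varphi_n-\int_{\pa B}Z_n\,\pa_\nu\varphi_n .
\end{equation}
For both fields, $g_n$ is bounded in $L^1(B)$ and in $C^2(B\cap B_{1/2}(x_n))$. Outside $B_{1/2}(x_n)$ we have $u_n^{p_n}|\varphi_n|\le C\delta_n^N$, by \eqref{dec} and \eqref{rates}. So, by dominated convergence,
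\begin{equation}\label{bulk}
\int_B\big(g_n-g_n(x_n)\big)|x|^\alpha u_n^{p_n}\varphi_n=\delta_n\Big(\nabla g_n(x_n)\cdot\int_{\R^N}y\,U^{p_S}\psi+o(1)\Big)=\delta_n\big(-bE\,\pa_Ng_n(x_n)+o(1)\big).
\end{equation}

\noindent\emph{Case 1: $b\ne0$.} Take $V=V_0$. The boundary term in \eqref{green} vanishes, and $\pa_Ng_n(x_n)\to-\alpha$ by \eqref{chi}. Since $V_0(x_n)=(1+o(1))d_ne_N$, the functions $Z_n(x_n+\delta_ny)/(T_nu_n(x_n))$ are bounded by $CU$ and converge to $\pa_NU$. Thus \eqref{green} reads
\[
(\Lambda_n-1)\,p_nT_n\Big(b\int_{\R^N}U^{p_S-1}(\pa_NU)^2+o(1)\Big)=\delta_n\big(\alpha Eb+o(1)\big).
\]
This gives $\Lambda_n>1$, a contradiction.

\smallskip\noindent\emph{Case 2: $b=0$.} Take $V=x-x_n$. The functions $Z_n(x_n+\delta_ny)/u_n(x_n)$ are bounded by $CU$ and converge to $\Psi$. By \eqref{rates} we have $\delta_n=d_n/T_n=o(T_n^{2-N})$, so the term \eqref{bulk} is $o(T_n^{2-N})$.

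On $\pa B$ we have $Z_n=(x-x_n)\cdot\nu\,\pa_\nu u_n$. In the boundary integral we pass to the variable $z=(x-x_n)/d_n$, which brings out the factor $u_n(x_n)^2\delta_n^{N-2}T_n^{2-N}$. By \eqref{dec} the new integrand is bounded by $C|z|^{3-2N}$, where $|z|\ge1$ and $2N-3>N-1$. So we can pass to the limit using \eqref{far}, with $A_\psi=-\frac{N-2}2aA$. We obtain
\[
(\Lambda_n-1)\,p_n\Big(a\int_{\R^N}U^{p_S-1}\Psi^2+o(1)\Big)=T_n^{2-N}\Big(a\,\frac{N-2}2A^2\int_{\pa H}(\pa_N\Phi)^2+o(1)\Big).
\]
Since $a\neq0$, again $\Lambda_n>1$, a contradiction.
\end{proof}

\section{The bifurcation results}\label{s4}

Let $1\le k\le\min\{4,\lceil\alpha/2\rceil\}$, and let $X_k$ be the space of $G_k$-invariant functions in $C^{1,\gamma}_0(\overline B)$. The map
\[
S(p,v)=v-(-\Delta)^{-1}\big(|x|^\alpha v_+^p\big)
\]
is a compact perturbation of the identity of $X_k$, and its nontrivial zeros are the invariant solutions of \eqref{P}. The Leray--Schauder index of a nondegenerate solution is $(-1)^i$, where $i$ counts the eigenvalues $\Lambda<1$ of \eqref{eig} in $X_k$. This number is the Morse index in $X_k$.

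For a zero $q$ of $\ell_k$, put $j(q)=\sgn\ell_k(q+\eps)-\sgn\ell_k(q-\eps)$, with $\eps>0$ small. By Proposition \ref{known},
\begin{equation}\label{sum}
\sum_{\ell_k(q)=0}j(q)=-2 .
\end{equation}
The following lemma adapts Rabinowitz's counting argument \cite{R} to the set $\cM_k$.

\begin{lemma}\label{degree}
Let $t\in(1,p_\alpha)$ with $\ell_k(t)\ne0$, and let $\cA$ be a compact and relatively open subset of $\cM_k\cap\{p\le t\}$. Then the slice $\{u:(t,u)\in\cA\}$ is an isolated set of zeros of $S(t,\cdot)$, and its total index is $\sum_{(q,u_q)\in\cA}j(q)$.
\end{lemma}

\begin{proof}
Let $J$ be the union of the intervals $[q-\eps,q+\eps]$ with $(q,u_q)\in\cA$. We take $\eps$ so small that these intervals are disjoint, lie in $(1,t)$, contain no further zero of $\ell_k$, and $\ell_{k+1}>0$ on them. By (G1) and Proposition \ref{known}(a), if $p\in J$ and $\ell_k(p)\neq0$, then $u_p$ is nondegenerate in $X_k$, with index $-\sgn\ell_k(p)$.

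Consider the compact set $\mathcal K=\cA\cup\{(p,u_p):p\in J\}$. By this nondegeneracy and Lemma \ref{open}(i), $\mathcal K$ contains all the zeros of $S$ with $p\le t$ near each of its points, except near the points $(q\pm\eps,u_{q\pm\eps})$. Near those points the zero set is the radial curve. So the total index of the slice of $\mathcal K$ at $p$ is defined, and by homotopy invariance it is locally constant for $p\notin\pa J$. It is zero for $p$ near $1$, where the slice is empty. As $p$ increases, it jumps by $-\sgn\ell_k(q-\eps)$ at $q-\eps$, and by $\sgn\ell_k(q+\eps)$ at $q+\eps$. Adding the jumps gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Suppose that the components of $\cM_k$ through its finitely many radial points are all compact. In a locally compact metric space, a compact component is contained in a compact open set. So there is a compact and relatively open set $\cA\subset\cM_k$ which contains all the radial points. For $t$ close to $p_\alpha$ its slice is empty, and Lemma \ref{degree} contradicts \eqref{sum}.

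Hence $\cM_k$ has a noncompact component $\cC_k$ with a radial point. By Proposition \ref{known}(b) and (d), $\cC_k$ is unbounded in $L^\infty(B)$. It is connected and has only finitely many radial points, so these are limits of nonradial ones, and $\cC_k\subset\Sigma$.

It remains to separate these sets. Radial points of different orders are different, because $\ell_k$ is strictly increasing in $k$. Let now $(p,u)\in\cM_k$ be nonradial. We show that $k$ is determined by two properties of $u$ which are invariant under rotations.

First, $u$ is even if and only if $k$ is even. Indeed $-\mathrm{Id}\in G_2\cap G_4$. For odd $k$, the function $\pa_\theta u$ has the sign of $\pm\sin k\theta$ throughout $B$, so it is not even, and neither is $u$.

Second, the group of all orthogonal symmetries of $u$ preserves a line if and only if $k\le2$. Indeed $G_3$ and $G_4$ act irreducibly. For $k\le2$, strict monotonicity shows that on each sphere $\{|x|=r\}$ either all the maximum points or all the minimum points of $u$ lie on the $x_N$-axis. So every symmetry preserves this axis.
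\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{subcritical} we can choose $p_*<p_S$ such that $\ell_1<0$ on $[p_*,p_S]$ and Proposition \ref{nondeg} holds for $p\ge p_*$. Let $t\in[p_*,p_S)$. The slice of $\cM_1$ at $t$ is compact by Corollary \ref{bound}. By Proposition \ref{nondeg} it consists of nondegenerate zeros of $S(t,\cdot)$ in $X_1$, each of index $-1$. So it has a finite number $n$ of points in $\cM^+$, and their $n$ mirror images in $\cM^-$. Lemma \ref{degree} with $\cA=\cM_1\cap\{p\le t\}$, together with \eqref{sum}, gives $-2n=-2$.

Thus $\cM^+$ contains exactly one point $(t,\hat u_t)$ for each $t\in[p_*,p_S)$. By compactness, $\hat u_t$ depends continuously on $t$.

The component $\cC_1$ of $\cM_1$ found in the previous proof is not compact, so it meets $\{p>p_*\}$. It contains a radial point, so it is invariant under the reflection $x\mapsto x^*$. Therefore it contains the curve $(p,\hat u_p)$ and its mirror image, that is, all of $\cM_1\cap\{p\ge p_*\}$. Every other component of $\cM_1$ lies in the compact set $\cM_1\cap\{p\le p_*\}$.

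Put $\cC=O(N)\cC_1$. This is a connected subset of $\Sigma$, since all the rotations of $\cC_1$ share a radial point. Let $\cC'$ be any component of $\Sigma$ which contains a degeneracy point of order one. By Lemma \ref{open}(ii), the set $\Sigma\cap O(N)\cM_1$ is open and closed in $\Sigma$, so it contains $\cC'$. Each element of $O(N)\cM_1$ has exactly one rotated copy which is foliated Schwarz symmetric with respect to $e_N$. Since $O(N)$ is compact, this defines a continuous map from $O(N)\cM_1$ to $\cM_1$. It sends $\cC'$ into a single component of $\cM_1$. If that component is $\cC_1$, then $\cC'\subset\cC$, and so $\cC'=\cC$. Otherwise $\cC'$ is bounded. This proves the first assertion of the theorem.

Items (i) and (ii) follow from $\cC\subset O(N)\cM_1$, Proposition \ref{subcritical} and Corollary \ref{bound}.

In (iii), we have just seen that (a), (b) and (e) are equivalent. A ground state minimizes on a constraint of codimension one, so (c) implies (d). Since $\ell_1(p)<0$, the radial solution has Morse index at least $N+1$, and so (d) implies (e) by Lemma \ref{pacella}. Ground states exist, and by these implications they are rotations of $\hat u_p$. Hence (b) implies (c).

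Finally, \eqref{rates} gives $\alpha(1-|x_p|)/\sigma\to1$ and $\sigma^{N-1}\|\hat u_p\|_\infty^2\to\beta\alpha^{N-2}$. Inserting $\sigma=\frac{N-2}2(p_S-p)$ and \eqref{beta}, we obtain (iv).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{pacella}]
For a unit vector $e$, let $z=u-u\circ R_e$, where $R_e$ is the reflection in $e^\perp$. By strict convexity of $s\mapsto s^p$, we have $L_uz<0$ wherever $z\ne0$. Suppose that $z$ changes sign in $\{x\cdot e>0\}$. Since $z$ is odd under $R_e$, the restrictions of $z_+$ to the two half balls are then both nonzero. They span a plane in $H^1_0(B)$ on which the quadratic form of $L_u$ is negative definite, which is impossible.

So $z$ has one sign in $\{x\cdot e>0\}$, namely that of $b\cdot e$, where $b=\int_Bxu\,dx$. In particular $z=0$ if $b\cdot e=0$. Given $x\neq y$ with $|x|=|y|$ and $b\cdot x\ge b\cdot y$, the choice $e=(x-y)/|x-y|$ gives $u(x)\ge u(y)$.
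\end{proof}

\begin{proof}[Proof of Lemma \ref{peak}]
The conclusions are unchanged if $\rho_n$ is replaced by $\tau\rho_n$ and $h$ by $\tau^{N-2}h(\tau\,\cdot)$. So we take $\tau=1$.

The bound on $m_n$ gives a Harnack inequality, with a uniform constant, on the annuli $\{r/3\le|x-x_n|\le r\}$ with $r\le3\rho_n$. Since $u_n$ is superharmonic, its minimum on each sphere around $x_n$ is at most $u_n(x_n)$. This proves the first assertion.

Let now $T_n\to\infty$. We have $-\Delta v_n=K_nv_n^{p_n}$, where $K_n(y)=|x_n+\delta_ny|^\alpha/|x_n|^\alpha$. Since $v_n(0)=1$ and $\nabla v_n(0)=0$, (L1) gives $v_n\to U$ in $C^2_{\rm loc}$. Let $R_n$ be the largest $R\le T_n$ such that the spherical means of $v_n$ do not exceed $2U$ for radii up to $R$. Then $R_n\to\infty$, and by the Harnack inequality $v_n\le CU$ for $|y|\le3R_n$.

The functions $R_n^{N-2}v_n(R_nz)$ are bounded by $C|z|^{2-N}$ in $B_3(0)$. Their negative Laplacians tend to zero locally uniformly away from $0$. As measures they converge to the Dirac mass of weight $\int U^{p_S}=(N-2)|\mathbb S^{N-1}|A=\kappa E$. So these functions converge in $C^1_{\rm loc}(B_3(0)\setminus\{0\})$ to $w=A|z|^{2-N}+h$, with $h$ harmonic in $B_3(0)$.

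We drop the index $n$ and write the two Pohozaev identities on $B_R=B_{R_n}(0)$:
\begin{align*}
\int_{B_R}\pa_eK\,\frac{v^{p+1}}{p+1}&=\int_{\pa B_R}\Big(\pa_\nu v\,\pa_ev-\frac{|\nabla v|^2}2\,\nu\cdot e+\frac{Kv^{p+1}}{p+1}\,\nu\cdot e\Big),\\
\int_{B_R}(\sigma K+y\cdot\nabla K)\frac{v^{p+1}}{p+1}&=\int_{\pa B_R}\Big(R(\pa_\nu v)^2-R\frac{|\nabla v|^2}2+\frac{N-2}2\,v\,\pa_\nu v+R\frac{Kv^{p+1}}{p+1}\Big).
\end{align*}
Multiply the first by $R^{N-1}$ and the second by $R^{N-2}$. The boundary terms containing $v^{p+1}$ tend to zero. The other boundary terms tend to the corresponding integrals of $w$ on the unit sphere. Since $w$ is harmonic away from $0$, these integrals do not depend on the radius. Letting the radius go to zero, we find their values $-\kappa E\,\pa_eh(0)$ and $-\kappa E\frac{N-2}2h(0)$.

On $B_R$ the functions $K$ and $(|x_n|/\delta_n)\nabla K$ are bounded, and they converge locally to $1$ and $\alpha e$. So the first identity gives
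\[
R_n^{N-1}\frac{\alpha\delta_n}{|x_n|}\to-\kappa\,\pa_eh(0).
\]
Consequently $\int_{B_R}|y||\nabla K|v^{p+1}=O(\delta_n/|x_n|)=O(R_n^{1-N})$, and the second identity gives
\[
R_n^{N-2}\sigma_n\to-\kappa\,\frac{N-2}2\,h(0).
\]
In particular $h(0)\le0$. If $R_n<T_n$ along a subsequence, the mean of $w$ on the unit sphere would be $2A$, that is, $h(0)=A>0$. Therefore $R_n=T_n$ for large $n$, and the lemma is proved.
\end{proof}

\end{document}
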